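\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\equ}{\mathcal{E}_{qu}}
\newcommand{\sens}{\mathcal{S}_{ens}}
\newcommand{\nono}{\mathcal{N}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\title{Topological Dynamics of Cellular Automata:\\ A Short Proof that Dimension Matters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Sablik and Theyssier showed that, from dimension 2 on, a cellular automaton
(CA) may be neither sensitive nor have an equicontinuous point. They also
showed that the three resulting classes of CA are pairwise recursively
inseparable, and that none is recursively enumerable or co-recursively
enumerable. We give a short proof of this theorem, based on a single rule of
radius 1 that takes a tile set as a parameter. With one tile, it yields a
3-state CA that is not sensitive and has no equicontinuous point. The same
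rule gives non-recursive sensitivity constants, a CA whose equicontinuous
points are all non-recursive, and a CA with a countably infinite set of
equicontinuous points.
\end{abstract}

\section{Introduction}

A cellular automaton updates all the cells of a lattice at once, according to
one local rule. It is also a continuous map on a compact space, so one may ask
how its orbits react to a small perturbation, that is, to a change made far
from the origin. In dimension 1, K\r{u}rka~\cite{Kurka} proved that every CA
lies in exactly one of two classes:
\begin{itemize}
\item $\equ$, the CA that have an equicontinuous point;
\item $\sens$, the CA that are sensitive to initial conditions.
\end{itemize}
Durand, Formenti and Varouchas~\cite{DFV} showed that no algorithm tells these
classes apart.

Sablik and Theyssier~\cite{ST} discovered that in dimension $d\geq2$ the class
$\nono$ of CA lying in neither is non-empty. Their main theorem
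(Theorem~\ref{thm:main} below) says that each of the three classes is neither
recursively enumerable (r.e.) nor co-r.e., and that any two are recursively
inseparable. Their proof starts from a CA with 12 states and radius 2, in which
a solid is eroded down to well-spaced rectangles, while particles moving in a
liquid split, travel around these rectangles and recombine. It then needs three
variants of this CA, one with onion-like obstacles and a second erosion
process, together with the result of~\cite{DFV}.

Several related results have appeared since. Favereau and Salo~\cite{FS} proved
that $\sens$ is $\Pi^0_2$-complete in dimension 1 and $\Sigma^0_3$-complete in
higher dimensions. Barbieri, Garc\'ia-Ramos and Taati~\cite{BGT} used bits
travelling along percolation paths to study a measure-theoretic dichotomy on
groups. The construction closest to ours is due to Audouard and
Theyssier~\cite{AT}. It is a 4-state member of $\nono$ on the free group, in
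which the liquid adds bits modulo 2 and a difference is carried along a branch
of the Cayley tree.

We keep from~\cite{ST} the division into solid and liquid, the argument that a
finite solid stops eroding, the use of tiles as solid states, and the pattern
of three reductions. As in~\cite{AT}, our liquid consists of bits. The
simplification comes from two changes.
\begin{itemize}
\item We prescribe no shape for the obstacles. A liquid cell reads its east and
north neighbours, and if both are solid it melts one of them. Once erosion has
stopped, information from far away therefore reaches every liquid cell, and no
particle has to be steered.
\item One bit in the solid decides which of the two neighbours melts. Setting
this bit differently on the two sides of a diagonal protects all the centred
squares at once. This replaces the onion-like obstacles.
\end{itemize}
Section~\ref{sec:core} defines the rule and analyses it in three short lemmas,
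directly in dimension $d$. Section~\ref{sec:var} applies it to three kinds of
tile sets. Section~\ref{sec:classif} deduces the theorem, using only the
undecidability of the halting and domino problems. It also recovers the results
of~\cite{ST} on sensitivity constants and on equicontinuous points. We do not
revisit their bounds in the arithmetical hierarchy, which are superseded
by~\cite{FS}.

\section{Definitions}

Fix $d\geq2$. A \emph{cell} is a point $z=(z_1,\dots,z_d)$ of $\Z^d$. The basis
vectors $e_1$ and $e_2$ point \emph{east} and \emph{north}, and
$B_n=[-n,n]^d$. A CA with finite state set $A$ is a map
$F:A^{\Z^d}\to A^{\Z^d}$ such that $F(x)(z)$ is a fixed function of the states
of $x$ on $z+B_r$, where $r$ is the \emph{radius}. The distance between two
distinct configurations is $2^{-n}$, where $n$ is least such that they differ
on $B_n$.

A configuration $x$ is an \emph{equicontinuous point} if, for every
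$\varepsilon>0$, the orbit of every $y$ close enough to $x$ stays within
$\varepsilon$ of the orbit of $x$. The CA is \emph{sensitive}, with
\emph{sensitivity constant} $\varepsilon>0$, if this fails for that
$\varepsilon$ at every $x$.

Say that $x$ \emph{locks} a finite set $E$ of cells if there is an $m$ such
that, whenever $y=x$ on $B_m$, we have $F^t(y)=F^t(x)$ on $E$ for all
$t\geq0$. The definitions then read:
\begin{itemize}
\item $x$ is an equicontinuous point if and only if it locks every $B_n$;
\item $F$ is sensitive if and only if some $B_n$ is locked by no configuration.
\end{itemize}
In particular $\equ$, $\sens$ and $\nono$ partition the CA of dimension $d$.

A \emph{tile set} is a finite set of unit squares with coloured sides. Adjacent
tiles \emph{match} if they give the same colour to their common side. A
\emph{tiling} puts a tile on every cell so that adjacent tiles match. By
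compactness, a tile set that tiles every finite square tiles the plane. We use
Berger's theorem~\cite{Berger} in the following form: the set of tile sets that
tile the plane is not r.e.

Our tile sets carry two markings. Each tile is \emph{soft} or \emph{hard}, and
each colour is \emph{waterproof} or \emph{soluble}. Unless stated otherwise,
tiles are soft and colours are waterproof. We write $\tau^\pm$ for the tile set
that contains a soft copy and a hard copy of each tile of $\tau$, with the same
colours.

If $d>2$, we turn each tile into a cube by giving its $2d-4$ other faces a
waterproof colour used by no other tile. The tilings of $\Z^d$ are then the
tilings of the plane, extended constantly in the other directions.

An \emph{island} is a non-empty finite set of cells carrying tiles, such that
adjacent tiles match and every face between the set and its complement is
waterproof. A slice of an island parallel to $e_1$ and $e_2$ is either empty or
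a planar island.

\section{The Core Construction}
\label{sec:core}

\subsection{Definition}

Given a tile set $\tau$, the CA $F_\tau$ has state set $\tau\sqcup\{0,1\}$. A
cell is \emph{solid} if it holds a tile and \emph{liquid} if it holds a bit. A
\emph{dead end} is a liquid cell $z$ such that $z+e_1$ and $z+e_2$ are both
solid. It \emph{attacks} $z+e_2$ if the tile at $z+e_2$ is soft, and it attacks
$z+e_1$ otherwise (Figure~\ref{fig:attack}). The rule is as follows.
\begin{itemize}
\item A liquid cell $z$ becomes $1$ if $z+e_1$ or $z+e_2$ is in state $1$, and
becomes $0$ otherwise.
\item A solid cell keeps its tile, except that it \emph{melts} to $0$ when
\begin{enumerate}
\item[(a)] it does not match an adjacent tile, or
\item[(b)] one of its soluble faces touches a liquid cell, or
\item[(c)] a dead end attacks it.
\end{enumerate}
\end{itemize}
This CA has radius 1 and is computable from $\tau$. Note that a liquid cell
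stays liquid, and that melting does not depend on the values of the bits.

\begin{figure}
\centering
\begin{tikzpicture}
  \draw (0,0) rectangle (1,1);
  \draw[fill=gray!25] (0,1) rectangle (1,2);
  \draw[fill=gray!25] (1,0) rectangle (2,1);
  \node at (.5,.4) {$z$};
  \node at (.5,1.6) {soft};
  \draw[very thick,->] (.5,.7) -- (.5,1.3);
  \begin{scope}[xshift=4cm]
  \draw (0,0) rectangle (1,1);
  \draw[fill=gray!25] (0,1) rectangle (1,2);
  \draw[fill=gray!25] (1,0) rectangle (2,1);
  \node at (.5,.4) {$z$};
  \node at (.5,1.6) {hard};
  \draw[very thick,->] (.75,.4) -- (1.4,.4);
  \end{scope}
\end{tikzpicture}
\caption{A dead end $z$ and the cell it attacks. Solid cells are grey.}
\label{fig:attack}
\end{figure}

\subsection{Erosion, Infiltration and Protection}

The first lemma says that only islands can be locked.

\begin{lemma}[erosion and infiltration]
\label{lem:infil}
If $x$ locks a non-empty finite set $E$, then $x$ contains an island that
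covers $E$.
\end{lemma}
\begin{proof}
Take $m$ as in the definition of locking. For $c\in\{0,1\}$, let $y_c$ be equal
to $x$ on $B_m$ and to $c$ elsewhere. At every time, the orbits of $y_0$ and
$y_1$ have the same set of solid cells. This set is finite and can only shrink,
so from some time $t_0$ on it is a fixed set $S$ and nothing melts. By (a) and
(b), $S$ is empty or is an island of $x$. By (c), there is no dead end from
time $t_0$ on.

We claim that in $F_\tau^{t_0+k}(y_c)$ every cell $z\notin S$ with
$z_1+z_2>2m-k$ is in state $c$. This holds for $k=0$: the half-space
$z_1+z_2>2m$ misses $B_m$ and is closed under adding $e_1$ and $e_2$, so it
stays in state $c$ forever. Assume the claim for $k$, and let $z\notin S$
satisfy $z_1+z_2>2m-k-1$. At time $t_0+k$, at least one of $z+e_1$ and $z+e_2$
is liquid, and each one that is liquid holds $c$. So $z$ holds $c$ one step
later, which proves the claim.

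Hence the orbits of $y_0$ and $y_1$ eventually differ at each cell outside $S$.
On $E$ both agree with the orbit of $x$, so $E\subseteq S$.\qed
\end{proof}

Conversely, there are two ways to keep a cubic island from melting: leave a
moat around it, or deflect the attacks.

\begin{lemma}[protection]
\label{lem:protect}
Let the cube $Q=[p,q]^d$ be an island of $x$. Then $x$ locks $Q$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $x$ is $0$ outside $Q$;
\item[(ii)] $x$ is a tiling whose tile at $z$ is hard exactly when
$z_1\geq z_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y=x$ on $Q^+=[p-1,q+1]^d$. It suffices to show that no cell of $Q$ ever
melts in the orbit of $y$. Suppose that none has melted so far, and let
$w\in Q$. Each cell of $Q^+$ is liquid or still has the tile it has in $x$, so
(a) and (b) do not apply to $w$. A dead end $z$ attacking $w$ would lie outside
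$Q$, which leaves two possibilities.
\begin{itemize}
\item $w=z+e_2$ and $w_2=p$. In case (i), the cell $z+e_1\in Q^+\setminus Q$ is
liquid, so $z$ is not a dead end. In case (ii), $w$ is hard because
$w_1\geq p$, so $z$ attacks $z+e_1$ instead.
\item $w=z+e_1$ and $w_1=p$. Put $v=z+e_2\in Q^+\setminus Q$. In case (i), $v$
is liquid, so $z$ is not a dead end. In case (ii), the tile at $v$ is soft
because $v_1=p-1<v_2$, so $z$ attacks $v$ instead.
\end{itemize}
Thus $w$ does not melt.\qed
\end{proof}

Without hard tiles, nothing deflects an attack.

\begin{lemma}[drilling]
\label{lem:drill}
A tiling $x$ that uses only soft tiles and waterproof colours does not lock the
origin.
\end{lemma}
\begin{proof}
The tiling $x$ is a fixed point. Replace its tile at $-me_2$ by $0$, with $m$
arbitrarily large. In the resulting orbit, (a) and (b) never apply. By
induction, the liquid cells at time $t$ form the segment from $-me_2$ to
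$(t-m)e_2$: the only dead end of this segment is its north end, which attacks
the next cell to the north. So the origin is liquid at time $m$.\qed
\end{proof}

\subsection{Dynamical Properties}

\begin{proposition}
\label{prop:core}
Suppose that all the colours of $\tau$ are waterproof. Then:
\begin{itemize}
\item $F_\tau$ is sensitive if and only if $\tau$ does not tile the plane;
\item every equicontinuous point of $F_\tau$ is a tiling that contains a hard
tile.
\end{itemize}
\end{proposition}
\begin{proof}
If $\tau$ tiles the plane, every $B_n$ carries an island, and is therefore
locked by some configuration (Lemma~\ref{lem:protect}(i)). Otherwise some $B_n$
cannot be tiled, and no configuration locks it (Lemma~\ref{lem:infil}).

An equicontinuous point locks every $B_n$. It is a tiling by
Lemma~\ref{lem:infil}, and contains a hard tile by Lemma~\ref{lem:drill}.\qed
\end{proof}

Let $\#$ be a soft tile with the same waterproof colour on all its sides.
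Taking $\tau=\{\#\}$ gives the following example.

\begin{corollary}
For every $d\geq2$, the CA with states $\{0,1,\#\}$ defined by
\[
F(x)(z)=
\begin{cases}
\# & \text{if } x(z)=\#, \text{ and } \bigl(x(z-e_2)=\# \text{ or } x(z-e_2+e_1)\neq\#\bigr),\\
1 & \text{if } x(z)\neq\#, \text{ and } \bigl(x(z+e_1)=1 \text{ or } x(z+e_2)=1\bigr),\\
0 & \text{otherwise}
\end{cases}
\]
is not sensitive and has no equicontinuous point.
\end{corollary}

\section{Variations on the Tile Set}
\label{sec:var}

\subsection{Soft and Hard Tiles}

\begin{proposition}
\label{prop:domino}
Let $\tau$ have only soft tiles and waterproof colours. Let
$\sigma=\tau^\pm\cup\{\#\}$, where the colour of $\#$ does not occur in $\tau$.
\begin{itemize}
\item If $\tau$ tiles the plane, then $F_\tau\in\nono$ and $F_\sigma\in\equ$.
\item Otherwise, $F_\tau\in\sens$ and $F_\sigma\in\nono$.
\end{itemize}
\end{proposition}
\begin{proof}
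Both statements about $F_\tau$ follow from Proposition~\ref{prop:core}.

If $\tau$ tiles the plane, take a tiling of $\Z^d$ and use the hard copies
exactly where $z_1\geq z_2$. By Lemma~\ref{lem:protect}(ii), this configuration
locks every $B_n$, so $F_\sigma\in\equ$. If $\tau$ does not tile the plane,
then $\sigma$ has exactly one tiling, the constant one $\#$, and it has no hard
tile. So $F_\sigma\in\nono$ by Proposition~\ref{prop:core}.\qed
\end{proof}

\subsection{Soluble Colours}

Soluble colours are needed only for the third reduction, which takes the place
of~\cite{DFV}. It uses the classical encoding of computations by
tiles~\cite{Wang}, in the bounded form familiar from Kari's finite tiling
problem~\cite{Kari}. We include the proof for completeness.

\begin{lemma}[finite computations]
\label{lem:tm}
From a Turing machine $M$ one can compute a planar tile set $\tau_M$, whose
only waterproof colour is white, that has a rectangular island if $M$ halts on
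the empty input and has no island otherwise.
\end{lemma}
\begin{proof}
We may assume that $M$ has a one-way infinite tape and never leaves it. Write a
configuration of $M$ on $k$ tape cells as a word $\lm u_1\cdots u_k\rmk$, where
each \emph{letter} $u_i$ is a tape symbol, possibly paired with a state. The
initial word is $\lm sb^{k-1}\rmk$, with $b$ the blank and $s$ the blank paired
with the initial state. One step replaces each $u_i$ by
$g(u_{i-1},u_i,u_{i+1})$ for a local function $g$, where $u_0=\lm$ and
$u_{k+1}=\rmk$. We let the head vanish if it runs into $\rmk$. We also add a
letter $h$, which replaces a head in a halting state and then spreads to the
adjacent letters. So if $M$ halts, the word $\lm h^k\rmk$ is reached when $k$
is large enough. If $M$ does not halt, $h$ never appears, whatever $k$ is.

Write $\circ$ for white, and list the sides of a tile in the order west, south,
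east, north. The tiles are
\[
\begin{array}{ll}
\text{start:}\quad & (\circ,\circ,\alpha,\lm),\quad (\alpha,\circ,\beta,s),\quad (\beta,\circ,\beta,b),\quad (\beta,\circ,\circ,\rmk),\\[2pt]
\text{step:} & (\circ,\lm,\lm v,\lm),\quad (uv,\,v,\,vw,\,g(u,v,w)),\quad (v\rmk,\rmk,\circ,\rmk),\\[2pt]
\text{lid:} & (\circ,\lm,\circ,\circ),\quad (\circ,h,\circ,\circ),\quad (\circ,\rmk,\circ,\circ).
\end{array}
\]
Here $\alpha$ and $\beta$ are new colours, $v$ is any letter, $u$ is a letter
or $\lm$, and $w$ is a letter or $\rmk$. If $M$ halts, we get a rectangular
island by stacking a start row, one step row for each step up to $\lm h^k\rmk$,
and a row of lids.

Conversely, consider any island. Each non-white side in it is shared by two of
its tiles. The westmost tile of its lowest row is white on the west and south,
so it is the first start tile. Reading eastwards, we find a segment whose north
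sides spell $\lm sb^{k-1}\rmk$ for some $k\geq1$.

Suppose that the north sides of a segment spell a word
$\lm u_1\cdots u_k\rmk$ without $h$. The cells just above it belong to the
island. Those above the $u_i$ carry step tiles. So do the two end cells, since
a lid would not match the adjacent step tile. The colours $uv$ and $vw$ force
the tile above $u_i$ to have $(u,v,w)=(u_{i-1},u_i,u_{i+1})$. Hence the north
sides of this new segment spell the next word. Since the island is finite, $h$
must eventually appear, and $M$ halts.\qed
\end{proof}

\begin{proposition}
\label{prop:halt}
The CA $F_{\tau_M^\pm}$ is in $\equ$ if $M$ halts on the empty input, and in
$\sens$ otherwise.
\end{proposition}
\begin{proof}
If $M$ does not halt, there is no island in the plane, hence none in $\Z^d$. By
Lemma~\ref{lem:infil}, no configuration locks the origin.

If $M$ halts, repeat its white-bordered rectangle periodically, with a corner
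at the origin, and use the hard copies exactly where $z_1\geq z_2$. In the
resulting tiling of $\Z^d$, the cube $[-L,L-1]^d$ is an island whenever $L>0$
is a multiple of both sides of the rectangle. By Lemma~\ref{lem:protect}(ii),
the tiling locks all these cubes, so it is an equicontinuous point.\qed
\end{proof}

\section{The Topological Classification}
\label{sec:classif}

\begin{theorem}[Sablik and Theyssier~\cite{ST}]
\label{thm:main}
In every dimension $d\geq2$:
\begin{itemize}
\item none of the classes $\equ$, $\sens$, $\nono$ is r.e.\ or co-r.e.;
\item any two of them are recursively inseparable.
\end{itemize}
\end{theorem}
\begin{proof}
Let $P$ be a set that is not r.e. Suppose that a computable map sends $P$ into
a class $A$, and the complement of $P$ into a class $B$ disjoint from $A$. Then
$P$ is the preimage of every set that contains $A$ and misses $B$, so no such
set is r.e. In particular $A$ is not r.e., $B$ is not co-r.e., and no recursive
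set separates $A$ from $B$.

Propositions~\ref{prop:domino} and~\ref{prop:halt} provide three such maps:
\[
\begin{array}{l@{\qquad}l@{\qquad}c@{\qquad}c}
P & \text{map} & A & B\\
\hline
\tau \text{ tiles the plane} & \tau\mapsto F_\tau & \nono & \sens\\
\tau \text{ tiles the plane} & \tau\mapsto F_{\tau^\pm\cup\{\#\}} & \equ & \nono\\
M \text{ does not halt} & M\mapsto F_{\tau_M^\pm} & \sens & \equ
\end{array}
\]
Each class occurs once as $A$ and once as $B$, and each pair of classes occurs
in one row.\qed
\end{proof}

The other differences between dimensions 1 and 2 found in~\cite{ST} follow from
the same lemmas. They are not needed for the theorem.

\begin{proposition}
In every dimension $d\geq2$:
\begin{enumerate}
\item there is no recursive $f$ such that $2^{-f(k)}$ is a sensitivity constant
of every sensitive CA with $k$ states and radius 1;
\item some CA has equicontinuous points, none of which is recursive;
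\item some CA has a countably infinite set of equicontinuous points.
\end{enumerate}
\end{proposition}
\begin{proof}
All colours in this proof are waterproof.

1. Suppose that $f$ exists. Given $\tau$, let $n=f(|\tau|+2)$. If $\tau$ tiles
$[-n,n]^2$, then some configuration locks $B_n$ by Lemma~\ref{lem:protect}(i),
so $2^{-n}$ is not a sensitivity constant of $F_\tau$. Then $F_\tau$ is not
sensitive, and $\tau$ tiles the plane by Proposition~\ref{prop:core}. Testing
this one square would thus decide whether $\tau$ tiles the plane, against
Berger's theorem.

2. As in~\cite{ST}, we use the theorem of Myers~\cite{Myers} that some tile set
$\tau$ tiles the plane but has no recursive tiling. The CA $F_{\tau^\pm}$ has
equicontinuous points by Lemma~\ref{lem:protect}(ii). Each of them is a tiling
by Proposition~\ref{prop:core}, and so is not recursive.

3. Write $\langle i,j\rangle$ for the tile coloured $i$ on the west and north
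and $j$ on the east and south. Let $\tau$ consist of the soft tile
$\langle0,0\rangle$ and the hard tiles $\langle0,1\rangle$ and
$\langle1,1\rangle$. A tiling is determined by its east colours, and these form
a non-decreasing function of $z_1-z_2$. So there are countably many tilings,
and by Proposition~\ref{prop:core} at most countably many equicontinuous
points. The tiling whose east colour is $1$ exactly when $z_1\geq z_2$ is an
equicontinuous point by Lemma~\ref{lem:protect}(ii). So are its infinitely many
translates.\qed
\end{proof}

\section{Future Work}

The construction leaves several questions untouched.
\begin{itemize}
\item Our smallest member of $\nono$ has three states. Is there one with two
states and radius 1?
\item Melting is irreversible. What becomes of the classification for
reversible or surjective CA, as asked in~\cite{ST}?
\item What is the exact complexity of $\equ$ and $\nono$ for $d\geq2$? The case
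of $\equ$ is listed as open in~\cite{FS}.
\item Does $\nono$ have a member on every finitely generated group that is not
virtually cyclic (see~\cite{BGT,AT})? Lemma~\ref{lem:infil} needs little more
than a height function, but Lemmas~\ref{lem:protect} and~\ref{lem:drill} use
the geometry of the grid.
\end{itemize}

\end{document}
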